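\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Short Proof of the Sharp RIP Bound for\\ Sparse Signal and Low-Rank Matrix Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Cai and Zhang that $\delta_k^A<1/3$ is a sharp condition for recovering $k$-sparse signals by $\ell_1$ minimization, and that $\delta_r^{\M}<1/3$ is a sharp condition for recovering matrices of rank at most $r$ by nuclear norm minimization. The tail of the error is replaced by one explicit sparse vector, and then a sum of four differences of squares is expanded. No induction, convex decomposition or distinction between even and odd orders is needed. The proof covers all $k,r\ge2$ and gives the bounds for noisy data with their original constants.
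\end{abstract}

\section{Introduction}

Compressed sensing and low-rank matrix recovery both ask for a structured object to be reconstructed from few linear measurements. In the first problem the data are
\begin{equation}\label{eq:modelsignal}
y=A\beta+z,
\end{equation}
with a known matrix $A\in\R^{n\times p}$, an unknown signal $\beta\in\R^p$ and noise $z$. In the second they are
\begin{equation}\label{eq:modelmatrix}
b=\M(X)+z,
\end{equation}
with a known linear map $\M:\R^{m\times n}\to\R^q$ and an unknown matrix $X$. Given a set $\B$ of admissible residuals, the usual estimators are
\begin{align}
\hat\beta&\in\arg\min_\gamma\{\|\gamma\|_1:\ A\gamma-y\in\B\},\label{eq:signalmini}\\
X_*&\in\arg\min_Y\{\|Y\|_*:\ \M(Y)-b\in\B\}.\label{eq:matrixmini}
\end{align}

They are commonly analyzed through the restricted isometry property (RIP) of Cand\`es and Tao \cite{CT}, which Recht, Fazel and Parrilo \cite{RFP} extended to matrices. Call a vector $k$-sparse when at most $k$ of its entries are nonzero. The constants $\delta_k^A$ and $\delta_r^{\M}$ are the least numbers for which
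\[
\bigl|\|Ax\|_2^2-\|x\|_2^2\bigr|\le\delta_k^A\|x\|_2^2,
\qquad
\bigl|\|\M(Y)\|_2^2-\|Y\|_F^2\bigr|\le\delta_r^{\M}\|Y\|_F^2
\]
whenever $x$ is $k$-sparse and $Y$ has rank at most $r$. Early guarantees of exact recovery required $\delta_{2k}^A<\sqrt2-1$ (Cand\`es \cite{Candes}) or $\delta_k^A<0.307$ (Cai, Wang and Xu \cite{CWX}). Cai and Zhang \cite{CZ} proved that, for $k,r\ge2$, the conditions
\begin{equation}\label{eq:RIP}
\delta_k^A<\tfrac13\qquad\text{and}\qquad\delta_r^{\M}<\tfrac13
\end{equation}
guarantee exact and stable recovery, and that recovery can fail at $1/3$.

Their proof has three parts. A Division Lemma, proved by induction, distributes the tail of the error among $k$ rows. A second induction, based on a weighted quadratic identity, compares the images of two non-sparse vectors \cite[Lemma 5.2]{CZ}. These estimates are then inserted into two parallelogram-type identities, one for even and one for odd $k$.

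Later work treats the tail differently. Xu and Xu \cite{XX} and Cai and Zhang \cite{CZpoly} showed, again by induction, that it is a convex combination of sparse vectors. In \cite{XX} this gives a brief derivation of the condition $\delta_k+\theta_{k,k}<1$ of \cite{CZroc}, where $\theta_{k,k}$ is the restricted orthogonality constant. Together with $\theta_{k,k}\le2\delta_k$, this is the shortest earlier route to \eqref{eq:RIP} that we know, but it works only for even $k$. For odd $k$ the best bound is $\theta_{k,k}\le 2k\delta_k/\sqrt{k^2-1}$ \cite[Lemma 3.1]{CZroc}. Condition \eqref{eq:RIP} is also the case $t=1$ of the condition $\delta_{tk}<t/(4-t)$, $0<t<4/3$, conjectured in \cite{CZpoly}, proved by Zhang and Li \cite{ZL}, and recently extended to the LASSO by R.~Y.~Zhang \cite{RYZ}. Those two papers address a whole range of orders, and we have not made a line-by-line comparison with their proofs.

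The goal of this paper is a direct proof of \eqref{eq:RIP} for all $k,r\ge2$. The theorems are those of \cite{CZ}, and the contribution is the argument. It rests on the fact that $\|A(u+d)\|_2^2-\|Ad\|_2^2$ is an affine function of $d$. The tail therefore enters through a single linear functional and need not be decomposed, which removes both inductions. Also, the sum of four such differences depends only on the sum of the four vectors $d$, which removes the parity cases.

Section \ref{sec:notation} fixes notation and recalls a standard consequence of minimality. Section \ref{sec:main} states the key lemma and the recovery theorems, and Section \ref{sec:2k} applies the method to order $2k$. Section \ref{sec:proofs} proves the main results using only elementary linear algebra.

\section{Notation and Preliminaries}\label{sec:notation}

As in \cite{CZ}, $h_{\max(k)}$ retains $k$ entries of $h$ of largest magnitude and is zero elsewhere, and $h_{-\max(k)}=h-h_{\max(k)}$. Ties are broken arbitrarily. We write $t_+=\max(t,0)$, and take signs entrywise with $\operatorname{sign}(0)=0$.

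For matrices we may assume $m\le n$. The vector $\sigma(X)\in\R^m$ lists the singular values of $X$ in decreasing order. Its $\ell_1$, $\ell_2$ and $\ell_\infty$ norms are the nuclear norm $\|X\|_*$, the Frobenius norm $\|X\|_F$ and the spectral norm $\|X\|$. The trace inner product satisfies $|\langle X,Y\rangle|\le\|X\|_*\|Y\|$, and $\M^*$ is the adjoint of $\M$.

Minimality of the estimators is used only through the following well-known fact, which does not involve the measurements. Its proof is recalled in Section \ref{sec:technical}.

\begin{Lemma}\label{lm:cone}
If $\|\beta+h\|_1\le\|\beta\|_1$, then
\begin{equation}\label{eq:cone}
\|h_{-\max(k)}\|_1\le\|h_{\max(k)}\|_1+2\|\beta_{-\max(k)}\|_1 .
\end{equation}
If $\|X+R\|_*\le\|X\|_*$, then \eqref{eq:cone} holds with $\beta=\sigma(X)$ and $h=\sigma(R)$.
\end{Lemma}

\section{The Sharp RIP Condition for Signals and Matrices}\label{sec:main}

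We first state the one inequality on which the recovery guarantees rest. The results for signals and for matrices follow in Sections \ref{sec:signal} and \ref{sec:matrix}.

\subsection{Exchange Lemma}

\begin{Lemma}[Exchange Lemma]\label{lm:exchange}
Let $2\le k\le p$ and $\delta\ge\delta_k^A$. Suppose that $u,w\in\R^p$ have disjoint supports, that $u$ is $k$-sparse, and that $\|w\|_\infty\le\alpha$ and $\|w\|_1\le k\alpha$. Then
\begin{equation}\label{eq:key}
\langle Au,A(u+w)\rangle\ge(1-2\delta)\|u\|_2^2-\delta k\alpha^2 .
\end{equation}
\end{Lemma}

The proof replaces $w$ by a $k$-sparse vector $v$, cuts each of $u$ and $v$ into four pieces, and exchanges one piece at a time. The RIP is applied to the eight vectors below.
\[
\begin{array}{c|c}
\hline
\text{lower RIP bound}&\text{upper RIP bound}\\ \hline
v^{(1)}+u^{(2)}+u^{(3)}+u^{(4)}&v^{(1)}-u^{(1)}\\
u^{(1)}+v^{(2)}+u^{(3)}+u^{(4)}&v^{(2)}-u^{(2)}\\
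u^{(1)}+u^{(2)}+v^{(3)}+u^{(4)}&v^{(3)}-u^{(3)}\\
u^{(1)}+u^{(2)}+u^{(3)}+v^{(4)}&v^{(4)}-u^{(4)}\\ \hline
\end{array}
\]
When $u$ and $v$ are unit vectors, the squared norms add up to $4$ on the left and to $2$ on the right. The condition $\delta<1/3$ is exactly $4(1-\delta)>2(1+\delta)$.

\subsection{Sparse signal recovery}\label{sec:signal}

The next three statements are Theorems 3.1--3.4 of \cite{CZ}. We start with noiseless data.

\begin{Theorem}\label{th:signal}
Let $2\le k\le p$ and $\delta_k^A<1/3$. If $\beta$ is $k$-sparse and $y=A\beta$, then $\beta$ is the unique solution of \eqref{eq:signalmini} with $\B=\{0\}$.
\end{Theorem}

The strict inequality cannot be relaxed.

\begin{Theorem}\label{th:sharpsignal}
For $2\le k\le p/2$, some matrix $A$ with $\delta_k^A=1/3$ maps two distinct $k$-sparse vectors in $\R^p$ to the same point. For this $A$, no method recovers every $k$-sparse signal.
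\end{Theorem}

For noisy data and arbitrary signals, put
\[
C_\delta=2+\frac{2\sqrt2\,\bigl(2\delta+\sqrt{\delta(1-3\delta)}\bigr)}{1-3\delta}.
\]

\begin{Theorem}\label{th:noisysignal}
In model \eqref{eq:modelsignal}, let $2\le k\le p$, $\delta=\delta_k^A<1/3$ and $\eta\ge\varepsilon$. Every solution of \eqref{eq:signalmini} satisfies
\[
\|\hat\beta-\beta\|_2\le\frac{\sqrt2\,L}{1-3\delta}(\varepsilon+\eta)+C_\delta\frac{\|\beta_{-\max(k)}\|_1}{\sqrt k}
\]
in each of the following settings:
\begin{enumerate}
\item[(a)] $\|z\|_2\le\varepsilon$, $\B=\{x:\|x\|_2\le\eta\}$ and $L=\sqrt{1+\delta}$;
\item[(b)] $\|A^Tz\|_\infty\le\varepsilon$, $\B=\{x:\|A^Tx\|_\infty\le\eta\}$ and $L=\sqrt k$.
\end{enumerate}
\end{Theorem}

\begin{Remark}{\rm
As noted in \cite{CZ}, the hypothesis $k\ge2$ is necessary. The matrix $A=(1\ \ {-1})$ has $\delta_1^A=0$, yet it does not distinguish $(1,0)^T$ from $(0,-1)^T$.
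}\end{Remark}

\subsection{Low-rank matrix recovery}\label{sec:matrix}

The matrix counterparts are Theorems 3.5--3.8 of \cite{CZ}.

\begin{Theorem}\label{th:matrix}
Let $2\le r\le\min(m,n)$ and $\delta_r^{\M}<1/3$. If $X$ has rank at most $r$ and $b=\M(X)$, then $X$ is the unique solution of \eqref{eq:matrixmini} with $\B=\{0\}$.
\end{Theorem}

\begin{Theorem}\label{th:sharpmatrix}
For $2\le r\le\min(m,n)/2$, some linear map $\M$ with $\delta_r^{\M}=1/3$ maps two distinct $m\times n$ matrices of rank at most $r$ to the same point. For this $\M$, no method recovers every such matrix.
\end{Theorem}

\begin{Theorem}\label{th:noisymatrix}
In model \eqref{eq:modelmatrix}, let $2\le r\le\min(m,n)$, $\delta=\delta_r^{\M}<1/3$ and $\eta\ge\varepsilon$. Every solution of \eqref{eq:matrixmini} satisfies
\[
\|X_*-X\|_F\le\frac{\sqrt2\,L}{1-3\delta}(\varepsilon+\eta)+C_\delta\frac{\|\sigma(X)_{-\max(r)}\|_1}{\sqrt r}
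\]
in each of the following settings:
\begin{enumerate}
\item[(a)] $\|z\|_2\le\varepsilon$, $\B=\{x:\|x\|_2\le\eta\}$ and $L=\sqrt{1+\delta}$;
\item[(b)] $\|\M^*(z)\|\le\varepsilon$, $\B=\{x:\|\M^*(x)\|\le\eta\}$ and $L=\sqrt r$.
\end{enumerate}
\end{Theorem}

\section{RIP Conditions on $\delta_{2k}^A$ and $\delta_{2r}^{\M}$}\label{sec:2k}

Cai and Zhang \cite{CZ} supplement their main theorem in two ways. They derive oracle inequalities from the bounds in setting (b), and we do not repeat that derivation. They also prove exact recovery when $\delta_{2k}^A\le1/2$ or $\delta_{2r}^{\M}\le1/2$, and later improved this to the following sharp form \cite{CZpoly}. It follows in one line from the first step of the proof of Lemma \ref{lm:exchange}.

\begin{Theorem}\label{th:2k}
For $k,r\ge1$, the conclusions of Theorems \ref{th:signal} and \ref{th:matrix} hold under the conditions $\delta_{2k}^A<1/\sqrt2$ and $\delta_{2r}^{\M}<1/\sqrt2$, respectively.
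\end{Theorem}

\section{Proofs}\label{sec:proofs}

We prove the Exchange Lemma first and then the theorems. The standard Lemma \ref{lm:cone} is left to the end.

\subsection{Proof of Lemma \ref{lm:exchange}}

\emph{Step 1: replace $w$ by a sparse vector.} Let $g$ be $A^TAu$ with its entries on the support of $u$ set to zero, and put
\[
v=-\alpha\operatorname{sign}(g_{\max(k)}).
\]
Then $v$ is $k$-sparse, its support is disjoint from that of $u$, and $\|v\|_2^2\le k\alpha^2$. If $\tau$ is the $k$th largest of the numbers $|g_j|$, then
\[
-\langle g,w\rangle\le\sum_j\bigl(\tau+(|g_j|-\tau)_+\bigr)|w_j|
\le k\alpha\tau+\alpha\sum_j(|g_j|-\tau)_+
=\alpha\|g_{\max(k)}\|_1=-\langle g,v\rangle .
\]
Since $w$ and $v$ vanish on the support of $u$, this says that
\begin{equation}\label{eq:replace}
\langle Au,Aw\rangle\ge\langle Au,Av\rangle .
\end{equation}

\noindent\emph{Step 2: make four exchanges.} As $k\ge2$, we have $4\lfloor k/2\rfloor\ge k$, so $k=k_1+\dots+k_4$ for some integers $0\le k_i\le k/2$. Cut $u=\sum_{i=1}^4u^{(i)}$ and $v=\sum_{i=1}^4v^{(i)}$ into disjointly supported pieces, with $u^{(i)}$ and $v^{(i)}$ both $k_i$-sparse, and put $d_i=v^{(i)}-u^{(i)}$. Then $d_i$ has at most $2k_i\le k$ nonzero entries, and $u+d_i$ has at most $(k-k_i)+k_i=k$. Using $\sum_id_i=v-u$ and then the RIP,
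\begin{align}
2\langle Au,A(u+v)\rangle
&=\sum_{i=1}^4\langle Au,A(u+2d_i)\rangle
=\sum_{i=1}^4\bigl(\|A(u+d_i)\|_2^2-\|Ad_i\|_2^2\bigr)\label{eq:four}\\
&\ge(1-\delta)\bigl(3\|u\|_2^2+\|v\|_2^2\bigr)-(1+\delta)\bigl(\|u\|_2^2+\|v\|_2^2\bigr)\notag\\
&=2(1-2\delta)\|u\|_2^2-2\delta\|v\|_2^2.\notag
\end{align}
With \eqref{eq:replace} and $\|v\|_2^2\le k\alpha^2$, this is \eqref{eq:key}.\quad$\square$

\begin{Remark}{\rm
The ingredients have the following origins. Pairing the image of the error with the image of its largest entries is a standard device; see \cite{Candes,CWX,XX}. Step 1 is the classical duality between the norms $\|g_{\max(k)}\|_1$ and $\max(\|w\|_\infty,\|w\|_1/k)$; see \cite[Chapter IV]{Bhatia}. It is the dual counterpart of the convex decompositions in \cite{CZpoly,XX}. Exchanged vectors, with non-sparse tails, already occur in \cite{CZ}, and \eqref{eq:key} is implicit in the treatment of noise there. In hindsight, the even and odd identities of that paper are the expansion \eqref{eq:four} with $u$ cut into pieces of sizes $(\frac k2,\frac k2,0,0)$ and $(1,\frac{k-1}2,\frac{k-1}2,0)$. The passage from vectors to matrices below follows Oymak, Mohan, Fazel and Hassibi \cite{OMFH}.
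}\end{Remark}

\subsection{Proof of Theorems \ref{th:signal} and \ref{th:matrix}}\label{sec:exact}

Let $\hat\beta$ be a minimizer and $h=\hat\beta-\beta$, so that $Ah=0$. Put $u=h_{\max(k)}$, $w=h-u$ and $\alpha=\|u\|_2/\sqrt k$. Then $\|w\|_\infty\le\alpha$ by the choice of $u$, and $\|w\|_1\le\|u\|_1\le k\alpha$ by Lemma \ref{lm:cone} and the Cauchy--Schwarz inequality. Lemma \ref{lm:exchange} gives
\[
0=\langle Au,Ah\rangle\ge(1-3\delta_k^A)\|u\|_2^2 .
\]
Hence $u=0$, and so $h=0$.

For matrices, take a singular value decomposition $R=X_*-X=\sum_{i=1}^mh_i\xi_i\zeta_i^T$, where $h=\sigma(R)$. For $x\in\R^m$ define
\begin{equation}\label{eq:reduce}
D(x)=\sum_{i=1}^mx_i\xi_i\zeta_i^T,\qquad Ax=\M(D(x)).
\end{equation}
The map $D$ is an isometry from $\ell_2$ to the Frobenius norm and sends $r$-sparse vectors to matrices of rank at most $r$. Thus $\delta_r^A\le\delta_r^{\M}$. Moreover $Ah=\M(R)=0$, and \eqref{eq:cone} holds with $k=r$ and the $r$-sparse vector $\beta=\sigma(X)$. The preceding argument gives $h=0$, that is, $R=0$.\quad$\square$

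\subsection{Proof of Theorems \ref{th:sharpsignal} and \ref{th:sharpmatrix}}

The examples are those of \cite{CZ}. Let $\gamma$ and $e$ be the indicator vectors of $\{1,\dots,k\}$ and $\{1,\dots,2k\}$, and put $A=\sqrt{4/3}\,\bigl(I-ee^T/(2k)\bigr)$. Then
\[
\|Ax\|_2^2=\frac43\Bigl(\|x\|_2^2-\frac{\langle x,e\rangle^2}{2k}\Bigr).
\]
For $k$-sparse $x$ we have $0\le\langle x,e\rangle^2\le\|x\|_1^2\le k\|x\|_2^2$. So $\|Ax\|_2^2$ lies between $\frac23\|x\|_2^2$ and $\frac43\|x\|_2^2$, and the lower value is attained at $\gamma$. Hence $\delta_k^A=1/3$. Since $Ae=0$, the $k$-sparse vectors $\gamma$ and $\gamma-e$ have the same image.

For matrices, take $k=r$ and let $\Gamma$ and $E$ be the $m\times n$ diagonal matrices with diagonals $\gamma$ and $e$. Put $\M(Y)=\sqrt{4/3}\,\bigl(Y-\langle Y,E\rangle E/(2r)\bigr)$, viewed in $\R^{mn}$. If $Y$ has rank at most $r$, then $\langle Y,E\rangle^2\le\|Y\|_*^2\le r\|Y\|_F^2$, with equality at $\Gamma$. As before, $\delta_r^{\M}=1/3$ and $\M(\Gamma)=\M(\Gamma-E)$.\quad$\square$

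\subsection{Proof of Theorems \ref{th:noisysignal} and \ref{th:noisymatrix}}

Let $h=\hat\beta-\beta$, $u=h_{\max(k)}$ and $w=h-u$, and put
\[
a=\|u\|_2,\qquad\rho=\frac{2\|\beta_{-\max(k)}\|_1}{\sqrt k},\qquad\alpha=\frac{a+\rho}{\sqrt k}.
\]
Again $\|w\|_\infty\le\alpha$. Since $\beta$ is feasible, Lemma \ref{lm:cone} gives $\|w\|_1\le k\alpha$. Next, $Ah=(A\hat\beta-y)+z$, and therefore
\begin{equation}\label{eq:noise}
\langle Au,Ah\rangle\le L(\varepsilon+\eta)a .
\end{equation}
Indeed, the left side is at most $\|Au\|_2\|Ah\|_2$, which settles (a), and at most $\|u\|_1\|A^TAh\|_\infty$, which settles (b). By Lemma \ref{lm:exchange} it is at least $(1-2\delta)a^2-\delta(a+\rho)^2$. Thus
\[
(1-3\delta)a^2\le\bigl(L(\varepsilon+\eta)+2\delta\rho\bigr)a+\delta\rho^2 .
\]
For $s,t\ge0$, the inequality $a^2\le sa+t$ implies $a\le s+\sqrt t$. Hence
\[
a\le\frac{L(\varepsilon+\eta)+\bigl(2\delta+\sqrt{\delta(1-3\delta)}\bigr)\rho}{1-3\delta}.
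\]
Finally $\|w\|_2^2\le\|w\|_\infty\|w\|_1\le(a+\rho)^2$, so $\|h\|_2\le\sqrt{a^2+(a+\rho)^2}\le\sqrt2\,a+\rho$. Substituting the bound on $a$ proves Theorem \ref{th:noisysignal}.

For matrices, use the same computation with $k=r$, $\beta=\sigma(X)$, $h=\sigma(R)$, $R=X_*-X$ and $A$ as in \eqref{eq:reduce}. Only \eqref{eq:noise} needs checking. Now $Ah=\M(R)=(\M(X_*)-b)+z$. Setting (a) is unchanged, and in setting (b)
\[
\langle Au,Ah\rangle=\langle D(u),\M^*\M(R)\rangle\le\|u\|_1\,\|\M^*\M(R)\|\le\sqrt r\,(\varepsilon+\eta)a,
\]
because $\|D(u)\|_*=\|u\|_1$. Since $\|h\|_2=\|R\|_F$, Theorem \ref{th:noisymatrix} follows.\quad$\square$

\subsection{Proof of Theorem \ref{th:2k}}

Take $h,u,w,\alpha$ as in Section \ref{sec:exact}. Step 1 above is valid for every $k\ge1$ and gives $v$ satisfying \eqref{eq:replace} and $\|v\|_2\le\|u\|_2$. The principal submatrix of $A^TA-I$ on the support of $u+v$ has spectral norm at most $\delta_{2k}^A$. Hence
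\[
0=\langle Au,Ah\rangle\ge\langle Au,A(u+v)\rangle\ge\|u\|_2^2-\delta_{2k}^A\|u\|_2\|u+v\|_2\ge(1-\sqrt2\,\delta_{2k}^A)\|u\|_2^2,
\]
and $h=0$. The matrix case follows through \eqref{eq:reduce}, since $\delta_{2r}^A\le\delta_{2r}^{\M}$.\quad$\square$

\subsection{Proof of Lemma \ref{lm:cone}}\label{sec:technical}

Let $K$ index $k$ largest entries of $\beta$ in magnitude, and let subscripts denote restriction. By the triangle inequality,
\[
\|\beta_K\|_1+\|\beta_{K^c}\|_1\ge\|\beta+h\|_1\ge\|\beta_K\|_1-\|h_K\|_1+\|h_{K^c}\|_1-\|\beta_{K^c}\|_1 .
\]
This gives \eqref{eq:cone}, because $\|h_K\|_1\le\|h_{\max(k)}\|_1$ and $\|h_{K^c}\|_1\ge\|h_{-\max(k)}\|_1$.

For matrices we use Mirsky's inequality \cite{Mirsky},
\begin{equation}\label{eq:mirsky}
\|\sigma(X)-\sigma(Y)\|_1\le\|X-Y\|_*\qquad(X,Y\in\R^{m\times n}).
\end{equation}
With $Y=-R$ it yields $\|\sigma(X)-\sigma(R)\|_1\le\|\sigma(X)\|_1$, and the vector case applies to $\sigma(X)$ and $-\sigma(R)$.

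For completeness, here is the textbook proof of \eqref{eq:mirsky}. The symmetric matrix $\tilde X=\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$ has eigenvalues $\pm\sigma_i(X)$ together with $n-m$ zeros. Split $\tilde X-\tilde Y=P-N$ into its positive and negative parts, so that $\tr P+\tr N=2\|X-Y\|_*$. Put $Z=\tilde X+N=\tilde Y+P$. By the min-max principle, the $i$th largest eigenvalue $\lambda_i(Z)$ is at least both $\lambda_i(\tilde X)$ and $\lambda_i(\tilde Y)$. Therefore
\begin{align*}
2\|\sigma(X)-\sigma(Y)\|_1&=\sum_i|\lambda_i(\tilde X)-\lambda_i(\tilde Y)|\\
&\le\sum_i\bigl(2\lambda_i(Z)-\lambda_i(\tilde X)-\lambda_i(\tilde Y)\bigr)=\tr N+\tr P.\quad\square
\end{align*}

\end{document}
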